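# The Hadwiger number of the hypercube and of its random subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the largest complete minor of the hypercube $Q^d$ has order $(1-o(1))\sqrt{d2^d}$. If each edge is kept independently with probability $p=c/d$, for a fixed $c>1$, the order is $\Theta(2^{d/2})$ with high probability. This closes the gap left by Erde, Kang and Krivelevich. When $pd\to\infty$ and $p$ is bounded away from 1, we determine the order asymptotically. The starting point is the ell-shaped clique embedding of Boothby, King and Roy.

## 1. Introduction

Let $h(G)$ be the largest $t$ such that $K_t$ is a minor of $G$. Let $Q^d_p$ be the random subgraph of $Q^d$ in which each edge is *open* (kept) independently with probability $p$. We write $n=2^d$, and "whp" means with probability tending to 1 as $d\to\infty$.

### Previous results

**The full cube.** Kotlov [17] proved that $h(Q^d)\ge 2^{(d+1)/2}$ for odd $d$ and $h(Q^d)\ge 3\cdot2^{(d-2)/2}$ for even $d$. Counting edges gives $h(Q^d)\le\sqrt{dn}+1$. The best bounds recorded by Wood [21] differ by this factor of order $\sqrt d$.

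We observe that the order $\sqrt{dn}$ can be reached by combining Wood's product construction with known complete colourings of the cube [1, 20]. That route loses a constant factor.

**The percolated cube.** For $p=c/d$ with $c>1$, Erde, Kang and Krivelevich [14] proved that whp
$$\Omega\big(\sqrt n/(d^2\log d)\big)\le h(Q^d_p)\le O(\sqrt n).$$
Later expansion estimates give $\Omega(\sqrt n/(d\log d))$; see [12] and the recent paper [13]. The optimal edge expansion, of order $1/d$, was established in [4].

These bounds on $h$ come from separator theorems. Since $Q^d_{c/d}$ has a balanced separator of size $O(n/d)$, that method cannot give more than order $\sqrt n/d$. The results of [18, 19] on graphs without sparse cuts also do not apply, to either $Q^d$ or $Q^d_p$.

### New results

**Theorem 1.** $h(Q^d)=\big(1-O(\tfrac{\log d}{d})\big)\sqrt{d2^d}$.

**Theorem 2.** For every fixed $c>1$, whp $h(Q^d_{c/d})=\Theta(2^{d/2})$.

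**Theorem 3.** Fix $\varepsilon>0$. If $pd\to\infty$ and $p\le1-\varepsilon$, then whp
$$h(Q^d_p)=(1+o(1))\sqrt{\frac{d2^d}{\mu}},\qquad\text{where }\mu=\frac{\ln(pd)}{\ln(1/(1-p))}.$$

Theorems 2 and 3 are the hypercube analogues of the theorems for $G(n,p)$ of Bollobás, Catlin and Erdős [6] and of Fountoulakis, Kühn and Osthus [15]. We do not determine the constant in Theorem 2 or treat general $p\to1$.

### Method

Boothby, King and Roy [9], extending Choi's triangle embedding [11], build clique minors in a grid of bipartite *unit cells*. One side of each cell continues horizontally and the other vertically. Each branch set is an *ell*: a horizontal wire joined to a vertical wire. Ells come in bundles, and two ells from different bundles cross exactly once, so no crossing is wasted.

We view $Q^d$ as such a grid, with a unit cell that uses almost all the coordinates. This proves Theorem 1. In a random subgraph some crossings fail, and we repair them with connectors of increasing size, an idea from [15].

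Near $p=1/d$, two wires cannot use disjoint sets of coordinates, because one set would be subcritical. Lemma 6 shows that independently rotated wires are an adequate substitute for perpendicular ones.

## 2. The full cube

We identify $Q^d$ with $\mathbb F_2^d$, with unit vectors $e_i$ and Hamming weight $|\cdot|$. We first colour the unit cell, using syndromes as in the Hamming code.

**Lemma 4.** Let $a$ be large and let $1\le\nu\le a^2$ be an integer. There are a splitting $Q^a=Q^k\times Q^k\times Q^s$, a set $\mathcal T$ with $|\mathcal T|\le a^5$, and a partial colouring of $Q^a$ with colour set $\mathcal T\times Q^k$ as follows. Each coloured vertex is declared *horizontal* or *vertical*, and:

1. The number of colours is $(1-O(\frac{\log a}a))\sqrt{a2^a/\nu}$.
2. A horizontal vertex $(x,y,z)$ has its colour in $\mathcal T\times\{y\}$. A vertical vertex $(x,y,z)$ has its colour in $\mathcal T\times\{x\}$.
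3. Any two colours, equal or not, can be ordered as $i,i'$ so that $\nu$ disjoint edges join horizontal vertices of colour $i$ to vertical vertices of colour $i'$.

*Proof.* Choose $s\equiv a\pmod 2$ with $a^8\le2^s<4a^8$, and put $2k=a-s$. Let $\Sigma$ be an $\mathbb F_2$-vector space of size $R\in[a^2,2a^2)$. Cover $\Sigma$ by $g=\lceil R/(2k)\rceil$ lists, each of length $2k$. Let $N$ be the largest integer with
$$N(N+1)\,gR\nu\le2^s,$$
and put $\mathcal T=[N]\times\Sigma$. The elements of $[N]$ index the bundles.

Since $gR\nu=O(a^5)$, we have $N\ge a$. Also $g=(1+O(1/a))R/(2k)$. Hence
$$|\mathcal T|=NR=(1-O(1/a))\sqrt{2k\,2^s/\nu}\le a^5.$$
As $2k=a-O(\log a)$, this gives (1).

Consider all tuples $(\beta,\beta',\lambda,\omega,\pi,\iota)$ in which $1\le\beta\le\beta'\le N$, $\lambda$ is one of the lists, $\omega\in\Sigma$, $\pi\in\{0,1\}$ and $\iota\in[\nu]$. There are $N(N+1)gR\nu$ tuples, so we can assign distinct points $z\in Q^s$ to them.

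For such a $z$ and $w=(x,y)\in Q^k\times Q^k$, put $\sigma(w)=\omega+\sum_jw_j\lambda_j$. Colour $(w,z)$ as follows:

- If $|w|\equiv\pi\pmod2$, it is horizontal with colour $(\beta,\sigma(w),y)$.
- Otherwise it is vertical with colour $(\beta',\sigma(w),x)$.

This gives (2).

For (3), take colours $(\beta,\sigma,y)$ and $(\beta',\sigma',x)$ with $\beta\le\beta'$. Choose a list $\lambda$ and an index $j$ with $\lambda_j=\sigma+\sigma'$. Let $v=(x,y)$. Put $(w,w')=(v+e_j,v)$ if $j\le k$, and $(w,w')=(v,v+e_j)$ otherwise. In both cases the second half of $w$ is $y$ and the first half of $w'$ is $x$.

Choose $\pi\equiv|w|$, and choose $\omega$ so that $\sigma(w)=\sigma$. Then $\sigma(w')=\sigma'$. The $\nu$ choices of $\iota$ give the required edges $(w,z)(w',z)$. ∎

**Proof of Theorem 1.** The upper bound follows by counting edges. For the lower bound, let $m=\lceil6\log_2d\rceil$ and $a=d-2m$. Write $Q^d=Q^a\times Q^m\times Q^m$, and colour $Q^a$ by Lemma 4 with $\nu=1$.

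Choose an injection $\phi:\mathcal T\to\{\xi\in Q^m:\xi_1=1\}$, and let $W=Q^m\setminus\phi(\mathcal T)$. Then $|W|\ge(1-1/d)2^m$. Since $W$ contains the half-cube $\xi_1=0$, it is connected and every $\phi(\tau)$ has a neighbour in it.

For each colour $i=(\tau,v)$ and each $\zeta\in W$, define two wires.

- $H(i,\zeta)$ consists of the *spine* $(Q^k\times\{v\}\times Q^s)\times\{\phi(\tau)\}\times\{\zeta\}$ and the *teeth* $\{u\}\times W\times\{\zeta\}$, for all horizontal $u$ of colour $i$.
- $V(i,\zeta)$ consists of the spine $(\{v\}\times Q^k\times Q^s)\times\{\zeta\}\times\{\phi(\tau)\}$ and the teeth $\{u\}\times\{\zeta\}\times W$, for all vertical $u$ of colour $i$.

By Lemma 4(2), every tooth is adjacent to its spine. So each wire is connected.

Teeth, horizontal spines and vertical spines lie in $Q^a\times W\times W$, $Q^a\times W^c\times W$ and $Q^a\times W\times W^c$, respectively. Within each region, the coordinates of a vertex determine its wire. So the wires are disjoint.

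Let $uu'$ be an edge given by Lemma 4(3) for $i,i'$. For all $\zeta,\zeta'\in W$, the vertex $(u,\zeta',\zeta)\in H(i,\zeta)$ is adjacent to $(u',\zeta',\zeta)\in V(i',\zeta')$. Thus the ells $H(i,\zeta)\cup V(i,\zeta)$ are pairwise adjacent. Taking $(i',\zeta')=(i,\zeta)$ shows that each ell is connected. Their number is
$$\big(1-O(\tfrac{\log d}d)\big)\sqrt{a2^a}\,|W|=\big(1-O(\tfrac{\log d}d)\big)\sqrt{d2^d}.\qquad∎$$

## 3. Tools

From now on, "connected" and "adjacent" refer to open edges, and $d$ is large. We use the inequalities of Chernoff and McDiarmid, and the Cheeger bound that a reversible Markov chain of conductance $\Phi$ has spectral gap at least $\Phi^2/2$. We also use four published results.

**(F1)** [2, 7] For fixed $c>1$, whp the largest component $L$ of $Q^d_{c/d}$ has $(y(c)+o(1))2^d$ vertices, and all other components have $O(d)$ vertices. Here $y(c)>0$, and $y(c)\to1$ as $c\to\infty$.

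**(F2)** [14, Theorem 1.2] In the same setting there is $\beta>0$ such that whp every $S\subseteq L$ with $|S|\le|L|/2$ has at least $\beta d^{-5}|S|$ neighbours in $L\setminus S$.

**(F3)** [16] If the vertices of a graph of maximum degree $\Delta$ are partitioned into classes of size at least $2\Delta$, then some independent set meets every class.

**(F4)** [8] A polynomial $g$ of degree at most $i$ in independent uniform signs satisfies $\|g\|_q\le(q-1)^{i/2}\|g\|_2$ for all $q\ge2$.

**Chopping.** Take a rooted spanning tree of a connected graph and an integer $k\ge2$. Repeatedly remove the subtree of a lowest vertex $v$ whose current subtree has at least $k$ vertices. Each removed set is connected and has between $k$ and $k\deg v$ vertices. Fewer than $k$ vertices remain at the end. We call this *chopping at scale $k$*.

## 4. Routing through a subcube

The next lemma combines the random-walk routing idea of Broder, Frieze and Upfal [10] with (F2). Anastos [3] also uses neighbouring subcubes to join large sets, in his work on long cycles.

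**Lemma 5.** For every $c>1$ there is an integer $C$ with the following property. Let $p\ge c/d$, and let $Q_0$ be a subcube of $Q^d$ of fixed codimension $j$. Let $\mathcal P$ be a family of disjoint subsets of $Q^d\setminus Q_0$, each having at least $d^C$ $Q^d$-neighbours in $Q_0$. Expose only the edges meeting $Q_0$.

Then whp, uniformly in $\mathcal P$, the following holds. For every graph $J$ on $\mathcal P$ of maximum degree at most 4, there are disjoint connected sets $Z_e\subseteq Q_0$, for $e\in E(J)$, with $Z_e$ adjacent to both ends of $e$.

*Proof.* By monotonicity we may take $p=c_0/(d-j)$, with $1<c_0<\min(c,2)$ fixed. Choose an integer $b$ with $c_0(1-1/b)>1$, and put $C=36b$. Let $L$ be the largest component inside $Q_0$. Let $A_P$ be the set of vertices of $L$ adjacent to $P$.

*Step 1: every $A_P$ is large.* Split the coordinates of $Q_0$ into $b$ nearly equal blocks. The size of a set is at most the product of the sizes of its projections to the blocks. So $P$ has $d^{36}$ $Q^d$-neighbours in $Q_0$ with distinct projections to some one block.

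Fixing the coordinates of that block places these vertices in disjoint supercritical subcubes. By (F1) and symmetry, each of them, independently and with probability $\Omega(1/d)$, is adjacent to $P$ and lies in a component of its subcube with at least $d^2$ vertices.

By Chernoff's bound and a union bound over the at most $2^d$ sets $P$, whp every $P$ has at least $d^{34}$ such vertices. By (F1), whp all of them lie in $L$. So we may assume that $|A_P|\ge d^{34}$ for all $P$, and that (F2) holds. Each vertex belongs to at most $j$ of the sets $A_P$.

*Step 2: routing.* Let $K$ be the lazy symmetric chain on $L$ that crosses each incident open edge with probability $1/(2d)$. By (F2), its spectral gap is at least $d^{-13}$. Put $\ell=d^{16}$. Then
$$\tfrac12\le|L|\,K^i(x,y)\le\tfrac32\qquad\text{for all }x,y\in L\text{ and }i\ge\ell.$$

For $e=PP'$, let $W_e$ be a walk of $2\ell$ steps, started uniformly in $A_P$ and conditioned to end in $A_{P'}$. For $i\le\ell$, the displayed bounds give
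$$\Pr(W_e(i)=v)\le\frac3{|A_P|}\sum_{x\in A_P}K^i(x,v).$$
Since $K$ is doubly stochastic, $\sum_e\Pr(W_e(i)=v)\le12jd^{-34}$. By time reversal the same holds for $i\ge\ell$. So the expected number of walks $W_e$ that meet any fixed walk of $2\ell$ steps is at most
$$12j(2\ell+1)^2d^{-34}\le\tfrac12.$$

All these probabilities are rational. We can therefore represent the law of each $W_e$ as the uniform distribution on a list of $U$ walks, with repetitions allowed and the same $U$ for all $e$. Join two entries of different lists if the walks meet. This graph has maximum degree at most $U/2$. By (F3), we can choose pairwise disjoint walks, one from each list. ∎

Suppose the members of $\mathcal P$ are connected. For each $PP'\in E(J)$, add a *virtual edge* between $P$ and $P'$. A **$J$-model** of a graph $F$ is a minor model of $F$ in the enlarged graph such that every member of $\mathcal P$ that meets a branch set is contained in it.

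Under the conclusion of Lemma 5, a $J$-model that avoids $Q_0$ gives a minor of $Q^d_p$. For each virtual edge $e$ that is used, add $Z_e$ to the branch set containing one end of $e$.

## 5. Pieces and connectors

**Lemma 6.** Fix an integer $B\ge1$. Let $\mathcal P$ be a random family of disjoint subsets of $Q^m$, each of size at most $m^B$, whose law is invariant under the automorphisms of $Q^m$. Let $\kappa(x,y)$ be the probability that $x$ and $y$ lie in a common member. Then for every $x$,
$$\sum_y\kappa(x,y)^2\le(\log m)^{O(1)}.$$

*Proof.* By invariance, $\kappa(x,y)=\kappa_i$ depends only on $i=|x+y|$. Also $\sum_i\binom mi\kappa_i\le m^B$. Put $i'=\min(i,m-i)$.

If $i'>2B$, then $\binom mi\ge m^{2B}$, so $\kappa_i\le m^{-B}$. These distances contribute at most 1 in total.

Now let $i'\le2B$ and $q=B\log_2m$. Let $\chi_x(w)=(-1)^{x\cdot w}$, with $w$ uniform in $Q^m$. For a set $P$ with $|P|\le m^B$, put
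$$f=\sum_{x\in P}\chi_x,\qquad g=\sum_{|z|=i}\chi_z.$$
The number of ordered pairs in $P$ at distance $i$ is $\mathbb E_w[f^2g]$.

From $\|f^2\|_1=|P|$ and $\|f^2\|_\infty\le|P|^2$ we get $\|f^2\|_{q/(q-1)}\le|P|^{1+1/q}\le2|P|$. Multiplying $g$ by $\chi_{(1,\dots,1)}$ if necessary, (F4) gives $\|g\|_q\le q^{i'/2}\binom mi^{1/2}$. By Hölder's inequality, the number of pairs is at most $2|P|q^B\binom mi^{1/2}$.

Sum over $P\in\mathcal P$ and take expectations. This gives $\binom mi\kappa_i\le2q^B\binom mi^{1/2}$, that is, $\binom mi\kappa_i^2\le4q^{2B}$. There are at most $4B+2$ such values of $i$. ∎

**Lemma 7.** Fix $c>1$ and an integer $C\ge1$. There is $c_1>0$ such that the following holds. Let $D=pd\in[c,\sqrt d]$, and let $s$ be an integer with $2\le s\le d^{1/10}$. With probability at least $1-e^{-d}$, the graph $Q^d_p$ contains disjoint connected sets, called *pieces* and *connectors*, such that:

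1. Each piece has between $d^C$ and $d^{C+1}$ vertices.
2. Each connector is adjacent to at most $6sD$ pieces.
3. At least $c_1ns^{2/3}D^2$ pairs of pieces are adjacent to a common connector.

*Proof.* Implicit constants depend only on $c$ and $C$. Fix $\alpha\in(0,1/2)$ with $c_0:=c(1-\alpha)>1$. Put $a=\lfloor\alpha d\rfloor$ and $m=d-a$.

Call $\{u\}\times Q^m$, for $u\in Q^a$, an even or odd *fibre*, according to the parity of $u$. Edges between fibres are *cross edges*. Inside the fibres we use only a subpercolation with parameter $c_0/m\le p$.

*Pieces.* In each even fibre, apply an independent uniform automorphism, chop the largest component at scale $d^C$ by a fixed rule, and map back. The resulting pieces satisfy (1), and their law is invariant. By (F1), each vertex of the fibre lies in a piece with the same probability $\theta=\Omega(1)$.

*Connectors.* In each odd fibre, chop the largest component $L$ at scale $s$. Suppose this gives $k$ sets, with top vertices $v_1,\dots,v_k$. By Hölder's inequality,
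$$|L|-s\le s\sum_{i=1}^k\deg v_i\le sk^{3/4}\Big(\sum_v(\deg v)^4\Big)^{1/4}.$$
The degrees in the fibre have bounded fourth moment. By (F1) and Markov's inequality, $k=\Omega(2^ms^{-4/3})$ with probability at least $1/2$. Shrink each set to a connected set of exactly $s$ vertices. These sets are the connectors.

*Links.* A *link* is a connector $Z$ together with two open cross edges, in different directions, from $Z$ to pieces. Given the connectors, the expected number of links at $Z$ is $\binom a2s^2p^2\theta^2$. So the expected total number of links is
$$\Lambda=\Omega(ns^{2/3}D^2).$$

Call a connector *light* if it meets at most $6sD$ open cross edges. Given a link, its connector meets at most $sD$ other open cross edges in expectation. It is therefore light with probability at least $3/4$.

Let $X$ be the number of pairs of pieces joined by a link with a light connector. Say that two distinct links *collide* if they join the same two pieces, and let $Y$ count colliding pairs. Then
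$$\mathbb EX\ge\tfrac34\Lambda-\mathbb EY.$$

*Collisions.* Colliding links that share a cross edge have the same connector, and their other edges have the same direction. The expected number of such pairs is at most $2sp\Lambda=o(\Lambda)$.

Any other colliding pair uses four distinct cross edges. Its pieces lie in two even fibres $u,u'$ at distance two. Its connectors lie in fibres $w,w'$, possibly equal, that are common neighbours of $u$ and $u'$. There are $O(2^aa^2)$ choices of these fibres.

Condition on the connectors. Let $M_w(x,y)$ be the indicator that $(w,x)$ and $(w,y)$ lie in a common connector. The matrix $M_w$ has operator norm at most $s$. The pieces in $u$ and $u'$ are independent. With $\kappa$ as in Lemma 6, each choice of fibres thus contributes at most
$$p^4\operatorname{tr}(\kappa M_w\kappa M_{w'})\le p^4s^2\sum_{x,y}\kappa(x,y)^2\le p^4s^22^m(\log d)^{O(1)}.$$
The total is at most $nD^2\cdot p^2s^2(\log d)^{O(1)}=o(\Lambda)$, since $p^2\le1/d$. Hence $\mathbb EX\ge\Lambda/2$.

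*Concentration.* Assign each cross edge to its odd fibre. Then $X$ is a function of $2^a$ independent variables, one for each fibre. Changing one variable affects only the links that meet its fibre, so it changes $X$ by at most $2^md^3$. McDiarmid's inequality gives
$$\Pr(X<\Lambda/4)\le\exp\big(-\Omega(2^a/d^6)\big)\le e^{-d}.$$
Finally, discard the connectors that are not light. ∎

## 6. Supplying missing edges

**Lemma 8.** Fix $c>1$, $\delta\in(0,1)$ and an integer $C\ge1$. There is $\rho\in(0,1)$ such that the following holds whenever $c\le D\le\sqrt d$ and $p\ge D/d$.

Whp $Q^d_p$ contains a family $\mathcal P$ of disjoint connected pieces, each of size at least $d^C$, with this property. For every graph $F$ with
$$|V(F)|\le D\sqrt n\qquad\text{and}\qquad\Delta(F)\le\rho\sqrt n/D,$$
there are a set $S\subseteq V(F)$ with $|S|\ge(1-\delta)|V(F)|$, a graph $J$ on $\mathcal P$ with $\Delta(J)\le3$, and a $J$-model of $F[S]$ in which every branch set contains a piece.

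*Proof.* We may take $p=D/d$. Put
$$\tau=\lceil D\sqrt n\rceil,\qquad\ell_0=\lceil(\ln d)^{2/3}\rceil,\qquad s_\ell=M\cdot27^\ell,\qquad r_\ell=6s_\ell D,$$
where $M$ is a large integer constant. Note that $s_\ell=d^{o(1)}$ for $\ell\le\ell_0$.

*The structure in $Q^d_p$.* For $1\le\ell\le\ell_0$, let *level $\ell$* be the subcube whose first $\ell$ coordinates are $1,\dots,1,0$. Apply Lemma 7 there with $s=s_\ell$, exponent $C+1$, and a constant in $(1,c)$. Whp it succeeds on every level.

Let $\Gamma_\ell$ be the graph on the pieces of level $\ell$ formed by the pairs in Lemma 7(3). Assign to each of its edges one connector of that level adjacent to both ends. If $M$ is large enough, then
$$e(\Gamma_\ell)\ge c_12^{-\ell}n\,M^{2/3}9^\ell(D/2)^2\ge2\delta^{-1}4^\ell\tau^2.\tag{1}$$

In the remaining subcube, whose first $\ell_0$ coordinates are all 1, chop the largest component at scale $d^C$. Whp this gives at least $nd^{-C-2}$ *reserve* pieces. Let $\mathcal P$ consist of all the pieces. From now on the percolated graph is fixed.

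Choose $\rho$ so that $36s_\ell^2\,2^{-\binom\ell2}\rho\le1$ for all $\ell\ge1$. Put $\Delta_\ell=2^{-\binom\ell2}\rho\sqrt n/D$. Then
$$r_\ell^2\Delta_\ell\le\tau.\tag{2}$$

Given $F$, assume $V(F)\subseteq[\tau]$. We construct graphs $F=F_1\supseteq\dots\supseteq F_{\ell_0+1}$ with $\Delta(F_\ell)\le\Delta_\ell$.

*Round $\ell$.* Colour the pieces of level $\ell$ independently and uniformly from $[\tau]$. An edge of $\Gamma_\ell$ *serves* $ii'\in E(F_\ell)$ if both of the following hold:

- Its ends have colours $i$ and $i'$.
- No other pair of level-$\ell$ pieces adjacent to its connector has colours forming an edge of $F_\ell$.

Thus each connector is used by at most one serving edge.

Fix $ii'\in E(F_\ell)$. For a given edge of $\Gamma_\ell$, the first condition has probability $2\tau^{-2}$. Every other pair contains a piece whose colour is still unexposed. So, given the first condition, the second fails with probability at most $\binom{r_\ell}2\Delta_\ell/\tau\le1/2$, by (2). By (1), the number $X$ of edges serving $ii'$ satisfies
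$$\mathbb EX\ge e(\Gamma_\ell)\tau^{-2}\ge2\delta^{-1}4^\ell.$$

The events for two edges of $\Gamma_\ell$ are independent unless their connectors are adjacent to a common piece of level $\ell$. Each edge has $d^{O(1)}$ such partners. Two distinct edges involve at least three pieces, so both serve $ii'$ with probability $O(\tau^{-3})$. Since $\tau$ is exponential in $d$,
$$\operatorname{Var}X\le\mathbb EX+e(\Gamma_\ell)\,d^{O(1)}\tau^{-3}\le2\,\mathbb EX.$$
By Chebyshev's inequality, $ii'$ is unserved with probability at most $\delta4^{-\ell}$.

Call a vertex of $F_\ell$ *bad* if it meets more than $2^{-\ell}\Delta_\ell=\Delta_{\ell+1}$ unserved edges. By Markov's inequality, each vertex is bad with probability at most $\delta2^{-\ell}$. Fix a colouring with at most $\delta2^{-\ell}|V(F)|$ bad vertices. Delete the bad vertices and the served edges to obtain $F_{\ell+1}$.

*The model.* Let $S=V(F_{\ell_0+1})$, so that $|S|\ge(1-\delta)|V(F)|$. Colour the reserve pieces so that each colour gets at least $\sqrt n\,d^{-C-3}$ of them. This number exceeds $\Delta_{\ell_0+1}$, because $\Delta_{\ell_0+1}\le2^{-\ell_0^2/2}\sqrt n$.

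We can therefore represent the edges of $F_{\ell_0+1}$ by a matching between reserve pieces of the appropriate colours. Let $J$ consist of this matching and, for each $i\in S$, a path through all the pieces of colour $i$. Then $\Delta(J)\le3$.

The branch set of $i\in S$ consists of all the pieces of colour $i$, together with one serving connector for each served edge $ii'$ with $i<i'$ and $i'\in S$. These sets form the required $J$-model. ∎

## 7. Proof of Theorem 2

Whp $Q^d_{c/d}$ has $O(n)$ edges, which gives the upper bound.

For the lower bound, take $C$ from Lemma 5 and split $Q^d$ into half-cubes $Q_0$ and $Q_1$. Fix $D\in(1,c)$. Apply Lemma 8 in $Q_1$ with this $D$, with $\delta=1/2$ and with exponent $C+1$. Take
$$F=K_t,\qquad t=\big\lfloor\rho\sqrt{n/2}\,/D\big\rfloor.$$
Whp we obtain a $J$-model of a complete graph of order at least $t/2$.

Each piece has at least $(d-1)^{C+1}\ge d^C$ vertices, and equally many $Q^d$-neighbours in $Q_0$. The edges meeting $Q_0$ are still unexposed. By Lemma 5, whp the $J$-model gives a minor of $Q^d_{c/d}$. ∎

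## 8. Proof of Theorem 3

Put $q=1-p$. Since $p\le\ln(1/q)\le p/\varepsilon$, we have
$$\varepsilon\,\frac{\ln(pd)}p\le\mu\le\frac{\ln(pd)}p\le d.\tag{3}$$
In particular $\mu\to\infty$. By definition, $q^\mu=1/(pd)$. Fix $\delta\in(0,1/10)$.

### Upper bound

We use a first-moment argument, as in [6, 15]. Let $t=\lceil(1+\delta)\sqrt{dn/\mu}\rceil$. A $K_t$ minor gives an open rooted forest with $t$ pairwise adjacent trees.

A rooted forest is specified by declaring each vertex to be absent, a root, or a child of one of its $d$ neighbours. So the expected number of open rooted forests is at most $(2+pd)^n$.

Fix a forest with $t$ trees, and let $m_{ii'}$ be the number of edges of $Q^d$ between trees $i$ and $i'$. The average of these numbers is at most $dn/(t(t-1))\le(1-\delta)\mu$. Given that the forest is open, convexity and (3) show that its trees are pairwise adjacent with probability
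$$\prod_{i<i'}(1-q^{m_{ii'}})\le\exp\Big(-\binom t2(pd)^{\delta-1}\Big)\le\exp\Big(-\frac{n(pd)^\delta}{2\ln(pd)}\Big).$$
The product of this bound with $(2+pd)^n$ tends to 0. Hence whp $h(Q^d_p)<t$.

### Lower bound

Fix $j$ with $2^{1-j}\le\delta$. Let $T=Q^j\setminus\{0,e_1\}$ and $k=|T|\ge(1-\delta)2^j$. The set $T$ induces a connected subgraph of the full cube $Q^j$, and it contains $e_2$.

Put $m=\lfloor\delta d\rfloor$ and $a=d-j-2m$, and write
$$Q^d=Q^j\times Q^a\times Q^m\times Q^m.$$
The first factor indexes *layers*. We place the wires in the layers of $T$, use layer $e_1$ for Lemma 8, and use layer $0$ for Lemma 5.

*Wires.* Colour $Q^a$ by Lemma 4 with $\nu=\lceil(1+\delta)\mu/k\rceil$. By (3), $\nu\le a^2$. A *label* is a pair $(i,\zeta)$, where $i$ is a colour and $\zeta\in Q^m$. The number of labels is $t=(1-o(1))2^m\sqrt{a2^a/\nu}$, so
$$(1-3\delta)\sqrt{dn/\mu}\le t\le\sqrt{dn/\mu}.$$

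The *teeth* of the label $(i,\zeta)$ are:

- the sets $T\times\{u\}\times Q^m\times\{\zeta\}$, for horizontal $u$ of colour $i$;
- the sets $T\times\{u\}\times\{\zeta\}\times Q^m$, for vertical $u$ of colour $i$.

All teeth are disjoint, and each consists of $k$ copies of $Q^m$. Suppose that each copy has a component with more than $\frac23 2^m$ vertices, and that the union of these components is connected. Then we call this union the *piece* of the tooth.

Since $pm\to\infty$, (F1) and monotonicity show that each copy whp has a component with $(1-o(1))2^m$ vertices. Two such components in neighbouring copies are joined by at least $2^m/3$ edges of $Q^d$, and whp one of these is open. Fix a tooth and a position in $Q^m$. By symmetry, with probability $\theta=1-o(1)$ the piece exists and contains all $k$ vertices in that position.

*Crossings.* Take distinct labels $(i,\zeta)$ and $(i',\zeta')$, ordered as in Lemma 4(3). Each of the $\nu$ edges $uu'$ gives a tooth of each label. These two teeth are joined by the $k$ edges
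$$(z,u,\zeta',\zeta)\,(z,u',\zeta',\zeta),\qquad z\in T.$$
Different edges $uu'$ involve different teeth, so the crossings succeed independently.

Call the pair of labels *missing* if no piece of one is adjacent to a piece of the other. Its probability of being missing is at most
$$\big(1-\theta^2(1-q^k)\big)^\nu\le q^{(1-o(1))k\nu}\le\frac1{pd}.$$
For the first inequality, put $y=q^k\ge\varepsilon^k$ and note that
$$y+(1-\theta^2)(1-y)\le y\big(1+o(1)\ln(1/y)\big)\le y^{1-o(1)}.$$

*Repair.* Put $n'=2^{d-j}$ and $D=\sqrt{p(d-j)}$. Then $2\le D\le\sqrt{d-j}$ and $p\ge D/(d-j)$. Take $C$ from Lemma 5 with $c=2$. Take $\rho$ from Lemma 8 with $c=2$, our $\delta$, and exponent $C+1$.

By (3), $t=o(D\sqrt{n'})$. Each label is therefore in at most $t/(pd)=o(\sqrt{n'}/D)$ missing pairs in expectation. By Markov's inequality, whp only $o(t)$ labels are in more than $\rho\sqrt{n'}/D$ missing pairs. Delete these labels, and let $F$ be the graph of missing pairs on the remaining ones.

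Apply Lemma 8 to $F$ in layer $e_1$. Whp we obtain a $J$-model of $F[S]$ with $|S|\ge(1-\delta-o(1))t$.

For each label in $S$, add all its tooth pieces to its branch set. Connect them by a path of virtual edges that starts at one piece already in that branch set. The enlarged graph $J$ has maximum degree at most 4. Every pair in $S$ is now joined, either by a crossing or by the model of $F[S]$. So we have a $J$-model of $K_{|S|}$ that avoids layer $0$.

Each piece has at least $d^C$ vertices in layer $e_1$ or in layer $e_2$. It therefore has at least $d^C$ $Q^d$-neighbours in layer $0$. The edges meeting layer $0$ are still unexposed. By Lemma 5, whp
$$h(Q^d_p)\ge|S|\ge(1-5\delta)\sqrt{dn/\mu}.$$
Since $\delta$ was arbitrary, Theorem 3 follows. ∎
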